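\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Limit sets for complex Jacobi matrices]{An elementary approach to
limit sets for the discrete spectrum of complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex Jacobi matrices whose entries approach those of the discrete
laplacian at the rate $\exp(-Cn^\beta)$ are considered. Short proofs are
given of the theorems of Egorova and Golinskii: the discrete spectrum is
finite for $\beta=1/2$, while for $\beta<1/2$ its limit set has convergence
exponent at most $(1-2\beta)/(1-\beta)$ and can be any single point of
$(-1,1)$. The example is obtained by expanding an elementary function in a
continued fraction, and all its eigenvalues are explicit. One norm
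inequality takes the place of inverse scattering theory.

Bibliography: 13 references.
\end{abstract}

\maketitle

\section{Introduction.}

The subject goes back to two results of B.S. Pavlov [1,2] on the operator
$-y''+q(x)y$, $x>0$, with the boundary condition $y'(0)=hy(0)$, where $h$
and the smooth potential $q$ may be complex.

\noindent{\bf Theorem P1.} {\it If $q(x)=O(\exp(-\varepsilon\sqrt x))$ with
$\varepsilon>0$, then there are only finitely many eigenvalues.}

\noindent{\bf Theorem P2.} {\it For $0<\beta<\frac12$ and $\lambda>0$ one
can choose a real potential $q(x)=O(\exp(-\varepsilon x^\beta))$,
$\varepsilon>0$, and a complex $h$ so that the eigenvalues form an infinite
set whose only limit point is $\lambda$.}

\noindent I. Egorova and L. Golinskii [3] carried these results over to
Jacobi matrices. Our aim is to prove both of their theorems by elementary
means.

Consider the operator in $\ell^2(\mathbb Z_+)$,
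$\mathbb Z_+=\{0,1,\ldots\}$, given by
$$
J=\left(\begin{array}{cccc}
b_0&c_0&&\\
a_0&b_1&c_1&\\
&\ddots&\ddots&\ddots
\end{array}\right),\qquad a_n,b_n,c_n\in\mathbb C.
$$
For $0<\beta<1$ we write $J\in\mathcal P(\beta)$ if there are $C_1,C_2>0$
with
\begin{equation}\label{class}
\left|a_n-\tfrac12\right|+|b_n|+\left|c_n-\tfrac12\right|
\le C_1\exp(-C_2n^\beta),\qquad n\ge0.
\end{equation}
By Weyl's theorem, the spectrum of such $J$ outside $[-1,1]$ consists of
isolated eigenvalues of finite algebraic multiplicity. They form the
{\it discrete spectrum} $\sigma_d(J)$. The set $E_J\subset[-1,1]$ of limit
points of $\sigma_d(J)$ is closed, and it is empty exactly when
$\sigma_d(J)$ is finite. For a closed set $E\subset[-1,1]$ let $l_j$ be the
components of $[-1,1]\setminus E$. We denote by $\dim E$ its Hausdorff
dimension and by
$$
\tau(E):=\inf\Big\{s>0:\ \sum_j|l_j|^s<\infty\Big\}
$$
its {\it convergence exponent}.

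\begin{theorem}[Egorova--Golinskii]\label{th1}
If $J\in\mathcal P(\beta)$, $0<\beta<\frac12$, then the closed set $E_J$
has Lebesgue measure zero, and
$$
\dim E_J\le\tau(E_J)\le\frac{1-2\beta}{1-\beta}\,.
$$
If $J\in\mathcal P(\frac12)$, then $\sigma_d(J)$ is finite.
\end{theorem}

The finiteness statement is also contained in the earlier paper [4]. It
fails for every smaller exponent.

\begin{theorem}[Egorova--Golinskii]\label{th2}
For every $0<\beta<\frac12$ and $-1<\nu<1$ there is $J\in\mathcal P(\beta)$
with infinite discrete spectrum and $E_J=\{\nu\}$.
\end{theorem}

Both theorems were extended to banded matrices by Golinskii and Kudryavtsev
[5]. For $\beta\ge\frac12$ the number of eigenvalues was estimated by
Borichev, Frank and Volberg [6]; see also Sodin [7] on the underlying
problem about zeros of analytic functions.

The harder result is Theorem \ref{th2}. In [3] it is derived from the
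properties of an oscillatory integral of Pavlov. This integral provides the
spectral measure of a real Jacobi matrix, and the decay of the entries is
then extracted from a theorem of Geronimo, Gevrey bounds for the scattering
function and the Marchenko equation. We need none of these tools. We start
from an elementary function with known zeros and expand it in a continued
fraction, whose coefficients are the entries of $J$. The key observation is
that each step of the expansion maps the unit ball of one weighted norm into
the unit ball of the next (Lemma \ref{strip}). This gives the existence of
$J$ and the bound \eqref{class} at the same time.

In Section 2 the Jost function is constructed from the recurrence of
Geronimo and Case [8] (see also [9, Appendix A]), so that infinite
determinants, Volterra equations and transformation operators are not
needed. In Section 3 we deduce Theorem \ref{th1} by Carleson's argument
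[10], as was done in [3]. These two sections shorten known arguments, and
the new part of the paper is Sections 4 and 5. Section 4 treats the
continued fraction. Its closest predecessor known to us is the work of
Damanik and Simon [9], who prove exponential decay for real Jacobi matrices
by stripping the coefficients one at a time, with a contraction estimate for
Jost functions. The use of weighted Wiener algebras in such inverse problems
is due to Baxter [12] (see also [13]), and the idea of an invariant ball
comes from Schur's algorithm. Theorem \ref{th2} is proved in Section 5.

Throughout, $\mathbb D=\{|z|<1\}$, the letters $C,\kappa$ stand for positive
constants which may change from line to line, and
$$
\lambda(z):=\frac{z+z^{-1}}2,\qquad \alpha:=\frac{\beta}{1-\beta}\,.
$$
The function $\lambda$ maps $\mathbb D\setminus\{0\}$ one-to-one onto
$\mathbb C\setminus[-1,1]$.

\section{Characteristic polynomials and Jost function.}

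Let $J\in\mathcal P(\beta)$. Put $a_{-1}=c_{-1}=\frac12$, $D_{-1}=0$,
$D_0=1$ and
\begin{equation}\label{rec}
D_{n+1}=(1+z^2-2b_nz)D_n-4a_{n-1}c_{n-1}z^2D_{n-1},\qquad n\ge0.
\end{equation}
Thus $D_n$ is a polynomial of degree at most $2n$ with $D_n(0)=1$. (It is
$(2z)^n$ times the characteristic polynomial of the $n\times n$ corner of
$J$, taken at $\lambda(z)$.) For $f_n:=D_n-z^2D_{n-1}$ we have
\begin{equation}\label{gc}
D_n=\sum_{k=0}^nz^{2(n-k)}f_k,\qquad
f_{n+1}-f_n=-2b_nzD_n+(1-4a_{n-1}c_{n-1})z^2D_{n-1}.
\end{equation}

\begin{lemma}\label{jost}
The polynomials $f_n$ converge uniformly on $\overline{\mathbb D}$ to a
function $f(z)=\sum_{j\ge0}\delta_jz^j$ with $f(0)=1$, and for some $\eta>0$
\begin{equation}\label{coef}
K:=\sum_{j\ge0}|\delta_j|\exp(\eta j^\beta)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the sum of the moduli of the Taylor coefficients. Put
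$M_n=\max_{k\le n}\|f_k\|$ and
$h_n=2|b_n|+|1-4a_{n-1}c_{n-1}|\le C\exp(-\kappa n^\beta)$. By \eqref{gc},
$$
\|f_{n+1}-f_n\|\le(n+1)h_nM_n,\qquad M_{n+1}\le(1+(n+1)h_n)M_n.
$$
Hence $M_n\le C$, and the series $f=1+\sum_n(f_{n+1}-f_n)$ converges in
norm. Since $\deg(f_{n+1}-f_n)\le2n+1$,
$$
K\le1+C\sum_{n\ge0}(n+1)h_n\exp(\eta(2n+1)^\beta),
$$
which is finite for small $\eta$.
\end{proof}

We call $f$ the {\it Jost function}. Only one half of its relation to the
spectrum is needed.

\begin{lemma}\label{eig}
If $0<|z|<1$ and $\lambda=\lambda(z)\in\sigma_d(J)$, then $f(z)=0$.
\end{lemma}

\begin{proof}
Let $y\in\ell^2$ be an eigenvector and $y_k$ its first nonzero coordinate.
If $k>0$, then row $k-1$ of $Jy=\lambda y$ gives $c_{k-1}=0$. So in any case
$D_{k+1}=2z(\lambda-b_k)D_k$. Put
$$
Q_n=y_n\prod_{j=k}^{n-1}(2c_jz),\qquad n\ge k.
$$
The equation $Jy=\lambda y$ shows that $Q_{k+1}=2z(\lambda-b_k)Q_k$ and that
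$Q_n$ satisfies \eqref{rec} for $n>k$. Therefore $y_kD_n(z)=D_k(z)Q_n$ for
all $n\ge k$. As $|2c_jz|\to|z|<1$, we have $Q_n\to0$. Hence $D_n(z)\to0$
and $f_n(z)\to0$.
\end{proof}

\section{Limit points of zeros on the unit circle.}

Condition \eqref{coef} forces $f$ to be very small near a limit point of its
zeros.

\begin{lemma}\label{flat}
Let $|\zeta|=1$ be a limit point of zeros of $f$ in $\mathbb D$. Then
$$
|f(z)|\le C\exp(-\kappa|z-\zeta|^{-\alpha}),\qquad
z\in\overline{\mathbb D}\setminus\{\zeta\},
$$
where $C$ and $\kappa$ do not depend on $\zeta$.
\end{lemma}

\begin{proof}
Let $k\ge1$. The inequality $x\le e^x$ with $x=\eta\beta j^\beta/k$, raised
to the power $k/\beta$, reads
$j^k\le(k/(\eta\beta))^{k/\beta}\exp(\eta j^\beta)$. By \eqref{coef} and
$k!\ge(k/e)^k$, the function $f$ is infinitely differentiable on
$\overline{\mathbb D}$ and
$$
\frac{|f^{(k)}(z)|}{k!}\le\frac1{k!}\sum_jj^k|\delta_j|
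\le K(Bk^{1/\alpha})^k,\qquad B:=e(\eta\beta)^{-1/\beta}.
$$
All derivatives of $f$ vanish at $\zeta$. Otherwise Taylor's formula would
give $f(z)=(z-\zeta)^m(\gamma+o(1))$ with $\gamma\ne0$, and the zeros could
not accumulate at $\zeta$. The same formula now yields
$|f(z)|\le K(B|z-\zeta|k^{1/\alpha})^k$. Take for $k$ the integer part of
$(eB|z-\zeta|)^{-\alpha}$. Then $|f(z)|\le Ke^{-k}$, which is also true if
$k=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $0<\beta\le\frac12$ and suppose that $E_J\ne\emptyset$. Put
$$
\Theta=\{\theta\in[0,\pi]:\ \cos\theta\in E_J\},\qquad
d(\theta)=\operatorname{dist}(\theta,\Theta).
$$
By Lemma \ref{eig}, for each $\theta_0\in\Theta$ at least one of the points
$e^{\pm i\theta_0}$ is a limit point of zeros of $f$. Choose $\theta_0$
nearest to a given $\theta\in[0,\pi]$. Lemma \ref{flat} and $|f|\le K$ give
$$
|f(e^{i\theta})f(e^{-i\theta})|\le C\exp(-\kappa\,d(\theta)^{-\alpha}),
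$$
both sides being zero on $\Theta$. On the other hand, by Jensen's inequality
$$
\int_{-\pi}^\pi\log|f(e^{i\theta})|\,d\theta\ge2\pi\log|f(0)|=0.
$$
Therefore
\begin{equation}\label{int}
\int_0^\pi d(\theta)^{-\alpha}\,d\theta<\infty.
\end{equation}

If $\beta=\frac12$, then $\alpha=1$, and \eqref{int} contradicts
$d(\theta)\le|\theta-\theta_0|$, $\theta_0\in\Theta$. So in this case $E_J$
is empty and $\sigma_d(J)$ is finite.

Let $\beta<\frac12$. By \eqref{int}, $\Theta$ has measure zero. On each
component $I$ of $[0,\pi]\setminus\Theta$ we have $d\le|I|$, so that
$\sum_I|I|^{1-\alpha}<\infty$. The cosine does not increase lengths, and it
maps these components onto the components $l_j$ of $[-1,1]\setminus E_J$.
Hence $E_J$ has measure zero and
$$
\tau(E_J)\le1-\alpha=\frac{1-2\beta}{1-\beta}\,.
$$

For completeness we recall why $\dim E_J\le\tau(E_J)$ (cf. [11]). Let
$\tau(E_J)<s<1$ and $0<t<1$. The $t$-neighborhood of $E_J$ in $[-1,1]$ has
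measure at most
$$
\sum_j\min(|l_j|,2t)\le(2t)^{1-s}\sum_j|l_j|^s.
$$
So a maximal $2t$-separated subset of $E_J$ has $O(t^{-s})$ points. The
intervals of length $4t$ centered at these points cover $E_J$, whence
$\dim E_J\le s$.
\end{proof}

\section{On continued fractions for complex Jacobi matrices.}

In this section we build a matrix of the class $\mathcal P(\beta)$ whose
discrete spectrum corresponds to the zeros of a given function. The main
result is Proposition \ref{inverse}.

Let $0<\beta<1$ and let $F(z)=1+\sum_{j\ge1}\varphi_jz^j$ satisfy
\begin{equation}\label{hyp}
|\varphi_j|\le C\exp(-\kappa j^\beta),\qquad
\sum_{j\ge3}(j-2)|\varphi_j|<\tfrac13|1-\varphi_2|.
\end{equation}
By dominated convergence we can fix $\eta>0$ so small that, with
$W_j:=\exp(\eta j^\beta)$,
\begin{equation}\label{hypw}
\sum_{j\ge3}(j-2)W_j|\varphi_j|\le\tfrac13|1-\varphi_2|.
\end{equation}
For a series $G(z)=\sum_{j\ge1}g_jz^j$ without constant term put
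$$
\|G\|_n:=\sum_{j\ge1}W_{2n+j}|g_j|,\qquad n\ge0.
$$
Clearly $\|G\|_n\le\|zG'\|_n$. Also $\|GH\|_n\le\|G\|_n\|H\|_n$, because
$W_{2n+i+j}\le W_{2n+i}W_{2n+j}$.

Starting from $F_0=F$, define numbers $p_n,q_n$ and series $R_n$, $F_{n+1}$
by
\begin{equation}\label{alg}
F_n=1+p_nz+q_nz^2+z^2R_n,\quad R_n(0)=0,\qquad
F_{n+1}=\Big(1-\frac{R_n}{1-q_n}\Big)^{-1}.
\end{equation}
The step can be made whenever $q_n\ne1$, and then $F_{n+1}(0)=1$.

\begin{lemma}\label{strip}
All $q_n$ are different from $1$, and $\|zF_n'\|_n\le1$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Write $r=\|R_n\|_{n+1}$ and $N=\|zR_n'\|_{n+1}$, so that $r\le N$. Suppose
that $r<A\le|1-q_n|$ for some number $A$. Termwise differentiation of
$F_{n+1}=\sum_{k\ge0}(1-q_n)^{-k}R_n^k$ gives
\begin{equation}\label{step}
\|zF_{n+1}'\|_{n+1}\le N\sum_{k\ge1}\frac{kr^{k-1}}{A^k}
=\frac{AN}{(A-r)^2}\,.
\end{equation}

For $n=0$ take $A=|1-\varphi_2|$, which is positive by \eqref{hyp}.
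Inequality \eqref{hypw} says that $N\le A/3$, so the right side of
\eqref{step} is at most $3/4$.

Now let $n\ge1$ and assume that $\|zF_n'\|_n\le1$. The coefficient of $z^j$
in $R_n$ is that of $z^{j+2}$ in $F_n$, and therefore
\begin{equation}\label{split}
\|zF_n'\|_n=W_{2n+1}|p_n|+2W_{2n+2}|q_n|+2r+N.
\end{equation}
It follows that $|q_n|+r\le\frac12$ and
$$
N\le1-2(|q_n|+r)\le(1-|q_n|-r)^2.
$$
So $q_n\ne1$, and \eqref{step} with $A=1-|q_n|$ gives
$\|zF_{n+1}'\|_{n+1}\le A\le1$.
\end{proof}

\begin{proposition}\label{inverse}
Under assumption \eqref{hyp} there is $J\in\mathcal P(\beta)$ with
$$
\sigma_d(J)=\{\lambda(z):\ z\in\mathbb D,\ F(z)=0\}.
$$
\end{proposition}

\begin{proof}
Define $J$ by
$$
b_n=-\tfrac12\,p_n,\qquad a_n=c_n=\tfrac12\sqrt{1-q_n}\ne0,
$$
where the root has nonnegative real part, so that $|2a_n-1|\le|q_n|$. By
Lemma \ref{strip} and \eqref{split} we have $|p_n|+|q_n|\le1/W_{2n+1}$ for
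$n\ge1$. Hence $J\in\mathcal P(\beta)$. The same lemma shows that in
$\mathbb D$
\begin{equation}\label{near}
|F_n(z)-1|\le1/W_{2n+1}<1,\qquad n\ge1.
\end{equation}

Fix $0<|z|<1$ and let $\lambda=\lambda(z)$. By \eqref{alg},
$F_n=1+z^2+p_nz-(1-q_n)z^2/F_{n+1}$, which is the continued fraction
relation
\begin{equation}\label{cf}
\frac{F_n(z)}{2z}=\lambda-b_n-a_n^2\,\frac{2z}{F_{n+1}(z)}\,,\qquad n\ge0.
\end{equation}
Put $v_0=1$ and $v_{n+1}=2za_nv_n/F_{n+1}(z)$. By \eqref{near} this makes
sense and $v_{n+1}/v_n\to z$, so $v\in\ell^2$. Multiply \eqref{cf} by $v_n$.
For $n\ge1$ the left side becomes $a_{n-1}v_{n-1}$, and we obtain
$$
(\lambda-J)v=\frac{F(z)}{2z}\,e_0,\qquad e_0=(1,0,0,\ldots).
$$
If $F(z)=0$, then $v$ is an eigenvector. Conversely, let $Jy=\lambda y$ with
$0\ne y\in\ell^2$. Then $y_0\ne0$, since no $a_n$ vanishes. As $J$ equals
its transpose,
$$
0=\sum_n((\lambda-J)y)_n\,v_n=\sum_ny_n\,((\lambda-J)v)_n
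=y_0\,\frac{F(z)}{2z}\,,
$$
and so $F(z)=0$.
\end{proof}

\section{An example of Pavlov's type.}

It remains to find a function subject to \eqref{hyp} with infinitely many
zeros. We borrow from Pavlov's integrand [2] the idea of an exponentially
damped cosine, but no integration is required.

Let $0<\beta<\frac12$, so that $0<\alpha<1$. Fix $\delta>0$ with
$\alpha(\frac\pi2+\delta)\le\frac\pi2-2\delta$ and put $\sigma=\sin\delta$.
For a parameter $0<\rho<1$ and $z\notin[1,\infty)$ let
$$
\Phi(z)=w^2\exp(-\rho w^{-\alpha}\cos\delta)\,
\cos(\rho w^{-\alpha}\sin\delta),\qquad w:=1-z,
$$
with the principal branch of the power. Write
$\Phi(z)=\sum_{j\ge0}\psi_jz^j$ in $\mathbb D$.

\begin{lemma}\label{ex}
The function $\Phi$ has the following properties.

\noindent{\rm(i)} Its zeros in $\mathbb D$ are the points
$$
x_k=1-\Big(\frac{\rho\sigma}{\pi(k+1/2)}\Big)^{1/\alpha}\in(0,1),\qquad
k=0,1,\ldots
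$$

\noindent{\rm(ii)} For each $\rho$ there are $C,\kappa$ with
$|\psi_j|\le C\exp(-\kappa j^\beta)$.

\noindent{\rm(iii)} As $\rho\to0$, we have $\psi_0\to1$, $\psi_2\to1$ and
$\sum_{j\ge3}(j-2)|\psi_j|\to0$.
\end{lemma}

\begin{proof}
In $\mathbb D$ we have $|\arg w|<\frac\pi2$. So the cosine vanishes exactly
when $w>0$ and $\rho\sigma w^{-\alpha}=\pi(k+\frac12)$, $k\ge0$. This proves
(i).

Next, $\Phi=\frac12w^2(e^{-u_+}+e^{-u_-})$ with
$u_\pm=\rho e^{\pm i\delta}w^{-\alpha}$. Consider the sector
$S=\{z:\ |\arg w|\le\frac\pi2+\delta\}$, which contains $\mathbb D$. By the
choice of $\delta$, in $S$ we have $|\arg u_\pm|\le\frac\pi2-\delta$, that
is, $\operatorname{Re}u_\pm\ge\sigma|u_\pm|$. Since $|e^{-u}-1|\le|u|$ for
$\operatorname{Re}u\ge0$, it follows that in $S$
$$
|\Phi|\le|w|^2\exp(-\rho\sigma|w|^{-\alpha}),\qquad
|\Phi-w^2|\le\rho|w|^{2-\alpha}.
$$
For $j\ge3$ the number $\psi_j$ is the $j$th Taylor coefficient of both
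$\Phi$ and $\Phi-w^2$. These functions are continuous up to the vertex of
$S$ and are $O(|z|^2)$ at infinity, so the contour in Cauchy's formula for
$\psi_j$ can be moved to the two boundary rays of $S$. On these rays
$|z|\ge\operatorname{Re}z=1+\sigma t$, where $t=|w|$. Thus for $j\ge3$
\begin{equation}\label{two}
|\psi_j|\le\frac1\pi\int_0^\infty
\frac{t^2\exp(-\rho\sigma t^{-\alpha})}{(1+\sigma t)^{j+1}}\,dt,\qquad
|\psi_j|\le\frac\rho\pi\int_0^\infty
\frac{t^{2-\alpha}\,dt}{(1+\sigma t)^{j+1}}\,.
\end{equation}

If $t\le j^{\beta-1}$, then
$\exp(-\rho\sigma t^{-\alpha})\le\exp(-\rho\sigma j^\beta)$. If
$t\ge j^{\beta-1}$, then
$(1+\sigma t)^{3-j}\le\exp(-\frac\sigma2(j-3)j^{\beta-1})$. In both cases
the first integrand in \eqref{two} is at most
$C\exp(-\kappa j^\beta)\,t^2(1+\sigma t)^{-4}$, and (ii) follows.

Finally,
$\sum_{j\ge3}(j-2)(1+\sigma t)^{-j-1}=(\sigma t)^{-2}(1+\sigma t)^{-2}$, so
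the second bound in \eqref{two} gives
$$
\sum_{j\ge3}(j-2)|\psi_j|\le\frac{\rho}{\pi\sigma^2}
\int_0^\infty\frac{dt}{t^\alpha(1+\sigma t)^2}\,.
$$
The integral is finite and does not depend on $\rho$. Moreover,
$\Phi\to(1-z)^2$ uniformly in $\mathbb D$ as $\rho\to0$, so $\psi_0$ and
$\psi_2$ tend to $1$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $\zeta$ with $|\zeta|=1$ and $\operatorname{Re}\zeta=\nu$. Then
$\zeta^2\ne1$. By (i) we have $\psi_0\ne0$, and we put
$$
F(z)=\Phi(\bar\zeta z)/\psi_0.
$$
The first condition in \eqref{hyp} holds by (ii). The second one reads
$$
\sum_{j\ge3}(j-2)|\psi_j|<\tfrac13|\psi_0-\bar\zeta^2\psi_2|.
$$
By (iii), as $\rho\to0$ its left side tends to $0$ and its right side to
$\frac13|1-\bar\zeta^2|>0$. So it holds for small $\rho$. Proposition
\ref{inverse} now provides $J\in\mathcal P(\beta)$ with
$$
\sigma_d(J)=\{\lambda(\zeta x_k):\ k=0,1,\ldots\}.
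$$
These points are distinct and converge to $\lambda(\zeta)=\nu$. Hence
$\sigma_d(J)$ is infinite and $E_J=\{\nu\}$.
\end{proof}

\noindent{\bf Remark.} The matrix constructed in [3] is real outside its
first row and column. This feature is not part of Theorem \ref{th2}, and we
do not claim it for our matrix. On the other hand, the present example has
an explicit discrete spectrum, and each $b_n$ and $a_n^2$ is found from
finitely many Taylor coefficients of $F$ by the rational operations
\eqref{alg}.

\section{References}

\noindent 1. {\it Pavlov B.S.} On a nonselfadjoint Schr\"odinger operator I
// Problems of Mathematical Physics. LGU, 1966. V.1. P.102--132.

\noindent 2. {\it Pavlov B.S.} On a nonselfadjoint Schr\"odinger operator II
// Problems of Mathematical Physics. LGU, 1967. V.2. P.135--157.

\noindent 3. {\it Egorova I., Golinskii L.} On limit sets for the discrete
spectrum of complex Jacobi matrices // arXiv:math/0502544; Sb. Math. 2005.
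V.196. No.6. P.817--844.

\noindent 4. {\it Bairamov E., Cakar O., Krall A.M.} Non-selfadjoint
difference operators and Jacobi matrices with spectral singularities //
Math. Nachr. 2001. V.229. P.5--14.

\noindent 5. {\it Golinskii L., Kudryavtsev M.} On the discrete spectrum of
complex banded matrices // arXiv:math/0511566.

\noindent 6. {\it Borichev A., Frank R.L., Volberg A.} Counting eigenvalues
of Schr\"odinger operators with fast decaying complex potentials //
arXiv:1811.05591.

\noindent 7. {\it Sodin S.} On the number of zeros of functions in analytic
quasianalytic classes // arXiv:1902.05016.

\noindent 8. {\it Geronimo J.S., Case K.M.} Scattering theory and
polynomials orthogonal on the real line // Trans. Amer. Math. Soc. 1980.
V.258. P.467--494.

\noindent 9. {\it Damanik D., Simon B.} Jost functions and Jost solutions
for Jacobi matrices, II. Decay and analyticity // arXiv:math/0502487.

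\noindent 10. {\it Carleson L.} Sets of uniqueness for functions regular in
the unit circle // Acta Math. 1952. V.87. P.325--345.

\noindent 11. {\it Besicovitch A.S., Taylor S.J.} On the complementary
intervals of a linear closed set of zero Lebesgue measure // J. London Math.
Soc. 1954. V.29. P.449--459.

\noindent 12. {\it Baxter G.} A convergence equivalence related to
polynomials orthogonal on the unit circle // Trans. Amer. Math. Soc. 1961.
V.99. P.471--487.

\noindent 13. {\it Geronimo J.S., Mart\'{\i}nez-Finkelshtein A.} On
extensions of a theorem of Baxter // arXiv:math/0508224.

\end{document}
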